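# Maximal isotropic subbundles of orthogonal bundles over a projective variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be an orthogonal bundle of rank $2n$ over a complex projective variety of dimension $d<n$. We prove that $V$ has an isotropic subbundle of rank $n$ if and only if its Witt class vanishes. The bound on $n$ is optimal for every $d\ne1,3$. More generally, every bundle in the Witt class of $V$ whose rank is smaller by at least $2d+2$ is an isotropic reduction of $V$. We then determine the K-theory classes and the connected components of maximal isotropic subbundles after stabilization. The components form a torsor under a group which does not depend on $V$. In particular, every $\mathcal O$-valued orthogonal bundle of rank $r\ge 2d+2$ on $\mathbb P^d$ has an isotropic subbundle of rank $\lfloor r/2\rfloor$.

## 1. Introduction

Let $X$ be a complex projective variety of dimension $d\ge1$, and $L$ a line bundle over $X$. An *$L$-valued orthogonal bundle* is a vector bundle $V$ with a nondegenerate symmetric form $b\colon V\otimes V\to L$. A *Lagrangian* of $V$ is an isotropic subbundle of rank $\frac12\operatorname{rk}V$. Lagrangians are parameterized by an open subscheme $\mathrm{IQ}^\circ(V)$ of the isotropic Quot scheme. For curves, Cheong, Choe and Hitching proved the following analogue of the irreducibility theorem of Popa and Roth [PR].

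**Theorem 1.1** ([CCH]). *Let $X$ be a smooth curve of genus at least two, and let $V$ have rank $2n\ge4$. Then $V$ has a Lagrangian if and only if $\det V\cong L^n$. Suppose that it has one.*

*If $\deg L$ is even, the parity of the degree of a Lagrangian is fixed by the Stiefel–Whitney class of $V$, and $\mathrm{IQ}^\circ(V)$ has two components in each sufficiently negative degree of that parity. If $\deg L$ is odd, it has one component in each sufficiently negative degree.*

This theorem says when Lagrangians exist, which invariants they have, and how many families they form. We address these three questions in arbitrary dimension, where there are three new difficulties.

1. A Lagrangian defined at the generic point no longer extends to a subbundle.
2. Over affine schemes, the cancellation and splitting theorems of Roy [Ro] and Ojanguren [Oj] rely on split exact sequences and many automorphisms. Neither is available over a projective variety.
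3. For $a\gg0$, isotropy of a section of $V(a)$ imposes about $2^d/\operatorname{rk}V$ equations per unknown. Counting parameters therefore produces isotropic sections only when the rank is exponential in $d$.

Our first result holds in a linear range. The Witt group $W(X,L)$ and the Grothendieck–Witt group $GW(X,L)$ are recalled in §2.

**Theorem 1.2.** *Let $V$ and $V_0$ be $L$-valued orthogonal bundles with $\operatorname{rk}V\ge\operatorname{rk}V_0+2d+2$. There is an isotropic subbundle $P\subset V$ with $P^\perp/P\cong V_0$ if and only if $V$ and $V_0$ are Witt equivalent.*

*In particular, for $n\ge d+1$, an orthogonal bundle of rank $2n$ has a Lagrangian if and only if its class in $W(X,L)$ is zero.*

**Theorem 1.3.** *For every $d\ne1,3$ there is a smooth projective variety of dimension $d$ carrying an orthogonal bundle of rank $2d$ which has zero Witt class and no Lagrangian.*

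To say what it means for the degree to tend to $-\infty$, we make a definition.

**Definition 1.4.** Let $\operatorname{rk}V=2n\ge2d+2$. Fix $a_0\ge1$ such that $V(a_0-1)$ and $L(2a_0-2)$ are globally generated. For a Lagrangian $\Lambda$ and a general $u\in H^0(V(a_0))$, the map $b(u,\cdot)\colon\Lambda\to L(a_0)$ is surjective. Its kernel lies in exactly one other Lagrangian $\Lambda'$. The assignment $\Lambda\mapsto\Lambda'$ induces the *stabilization map*
$$\sigma\colon\pi_0\,\mathrm{IQ}^\circ(V)\longrightarrow\pi_0\,\mathrm{IQ}^\circ(V).$$
In $K_0(X)$ we have $[\Lambda']=[\Lambda]+\gamma$, where $\gamma:=[\mathcal O(-a_0)]-[L(a_0)]$.

The next theorem generalizes the parity condition. Here $H\colon K_0(X)\to GW(X,L)$ is the hyperbolic map.

**Theorem 1.5.** *Let $\operatorname{rk}V=2n\ge2d+2$ and $\alpha\in K_0(X)$. If $H(\alpha)=[V]$, then $\alpha+t\gamma$ is the class of a Lagrangian of $V$ for all $t\gg0$. Otherwise it is the class of a Lagrangian for no $t$.*

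A *formation* is an orthogonal bundle with an ordered pair of Lagrangians. In §5 we describe the group $\Phi(X,L)$ of formations up to stabilization and deformation. For smooth $X$ it is the shifted Grothendieck–Witt group $GW^{-1}(X,L)$ modulo algebraic equivalence.

**Theorem 1.6.** *Let $\operatorname{rk}V=2n\ge2d+2$, and let $\Lambda_0\subset V$ be a Lagrangian. Define $\delta\colon\pi_0\,\mathrm{IQ}^\circ(V)\to\Phi(X,L)$ by $\delta(\Lambda)=[V,\Lambda_0,\Lambda]$. There is an element $\eta\in\Phi(X,L)$ with $\delta\circ\sigma=\delta+\eta$, and the following hold.*

*(a) For each $\varphi\in\Phi(X,L)$, the class $\varphi+t\eta$ lies in the image of $\delta$ for all $t\gg0$.*

*(b) Two components $c,c'$ satisfy $\delta(c)=\delta(c')$ if and only if $\sigma^tc=\sigma^tc'$ for $t\gg0$.*

*Thus the direct limit of $\pi_0\,\mathrm{IQ}^\circ(V)$ under $\sigma$ is a torsor under $\Phi(X,L)$.*

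Unlike Theorem 1.1, this counts connected components only after stabilization. We do not know whether $\sigma$ is eventually bijective when $d\ge2$. On projective space the results become explicit.

**Corollary 1.7.** *Let $X=\mathbb P^d$ and $L=\mathcal O$.*

*(a) Every orthogonal bundle of rank $r\ge2d+2$ has an isotropic subbundle of rank $\lfloor r/2\rfloor$.*

*(b) Every orthogonal bundle, of any rank $r$, is the pullback of the tautological bundle $\mathcal S^\perp/\mathcal S$ by a morphism $\mathbb P^d\to \mathrm{OG}(d+1,r+2d+2)$.*

*(c) In rank $2n\ge2d+2$, two Lagrangians lie in the same component after stabilization if and only if they have the same Chern classes and their fibers belong to the same component of $\mathrm{OG}(n,2n)$.*

The main idea is to add a very negative hyperbolic summand to $V$, move a Lagrangian by the isometries which this creates, and then reduce back to $V$. These isometries form an affine space, so a linear general position argument replaces the quadratic equations. They are the Eichler–Siegel transformations used by Roy [Ro]. Our manipulations of formations follow algebraic surgery [Ra], and the idea of stabilizing spaces of holomorphic maps goes back to Segal [Se].

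Section 2 contains preliminaries. Theorem 1.2 is proved in §3 and Theorem 1.3 in §4. We study formations in §5 and prove Theorems 1.5 and 1.6 in §6. Section 7 treats cellular varieties, odd rank and symplectic bundles.

**Notation.** The variety $X$ may be singular, and $\mathcal O(1)$ is very ample. A subbundle is locally a direct summand. We put $E^\dagger=E^*\otimes L$, with pairing $\langle\,,\rangle\colon E\otimes E^\dagger\to L$. The hyperbolic bundle is $H(E)=E\oplus E^\dagger$. For an isotropic subbundle $P\subset W$, the *reduction* $P^\perp/P$ is written $W/\!/P$.

## 2. Orthogonal bundles and isotropic subbundles

### 2.1. Witt groups

We follow [Kn]. An orthogonal bundle is *metabolic* if it has a Lagrangian. Bundles $V$ and $V_0$ are *Witt equivalent* if $V\perp M\cong V_0\perp M_0$ for some metabolic $M$ and $M_0$. The equivalence classes form the group $W(X,L)$. Every reduction $W/\!/P$ is Witt equivalent to $W$, because $P^\perp$ is a Lagrangian of $W\perp-(W/\!/P)$.

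The group $GW(X,L)$ is the Grothendieck group of orthogonal bundles under $\perp$, modulo the relations $[M]=[H(P)]$ for $P$ a Lagrangian of $M$. The cokernel of $H\colon K_0(X)\to GW(X,L)$ is $W(X,L)$.

**Lemma 2.1.** *If $\beta\in K_0(X)$ satisfies $H(\beta)=0$, then $\beta=[P]-[N]$ for two Lagrangians $N,P$ of one orthogonal bundle.*

*Proof.* Write $\beta=[E]-[E']$. By the definition of $GW(X,L)$ there is an isometry
$$H(E)\perp M\perp H(Q')\perp Z\ \cong\ H(E')\perp H(Q)\perp M'\perp Z,$$
where $Q\subset M$ and $Q'\subset M'$ are Lagrangians. After adding $-Z$ to both sides, we may assume that $Z$ has a Lagrangian $R$. Take $P=E\oplus Q\oplus Q'\oplus R$ on the left and $N=E'\oplus Q\oplus Q'\oplus R$ on the right. ∎

### 2.2. Transverse pairs

**Definition 2.2.** An ordered pair $(N,P)$ of isotropic subbundles of $W$ is *transverse* if the map $P\to N^\dagger$ given by $b$ is surjective. Equivalently, $N|_x\cap P^\perp|_x=0$ for all $x\in X$.

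**Lemma 2.3.** *If $(N,P)$ is transverse, then $P_N:=P\cap N^\perp$ embeds as an isotropic subbundle of $W/\!/N$. Moreover,*
$$(W/\!/N)/\!/P_N\cong W/\!/P\qquad\text{and}\qquad[P_N]=[P]-[N^\dagger].$$

*Proof.* Let $w,p,\nu$ be the ranks of $W,P,N$. The kernel $P_N$ of $P\to N^\dagger$ is a subbundle of rank $p-\nu$ with the stated class. Since $N$ and $P$ are independent in each fiber, $P_N\oplus N$ is an isotropic subbundle of $W$.

The bundle $R=P^\perp\cap N^\perp$ has rank $w-p-\nu$. It maps to both $W/\!/P$ and $W/\!/(P_N\oplus N)$, preserving the forms. In each fiber both maps have kernel $P_N$. Both targets have rank $w-2p=\operatorname{rk}(R/P_N)$, so both are isometric to $R/P_N$. ∎

## 3. Existence of isotropic subbundles

### 3.1. Isometries of a hyperbolic sum

Let $W$ be an orthogonal bundle and $F$ a vector bundle. Let $U(F,W)$ be the group of isometries of $W\perp H(F)$ which fix $F^\dagger$ pointwise and induce the identity on $(F^\dagger)^\perp/F^\dagger=W$. Its elements are exactly the maps
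$$g(w,f,\phi)=\bigl(w+uf,\ f,\ \phi-u^\dagger w-\tfrac12u^\dagger uf+sf\bigr).\tag{3.1}$$
Here $u\colon F\to W$ is arbitrary, $s\colon F\to F^\dagger$ is alternating, and $\langle f,u^\dagger w\rangle=b(uf,w)$. As a variety, $U(F,W)$ is therefore the space of global sections of
$$\mathcal U(F,W):=(F^*\otimes W)\oplus(\wedge^2F^*\otimes L).$$

**Proposition 3.1.** *Let $N,P\subset W$ be isotropic subbundles of ranks $\nu,p$ with $p-\nu>d$. Let $F$ have rank $m$, and assume that $\nu=0$ or $m\ge\nu+d$. Let $A\subset U(F,W)$ be a linear space of sections which generates $\mathcal U(F,W)$. Then the set of $g\in A$ for which*
$$\bigl(N\oplus F,\ g(P\oplus F)\bigr)$$
*is transverse in $W\perp H(F)$ is open and dense.*

*Proof.* Fix $x\in X$ and work in the fibers at $x$. By (3.1), a vector $(y,f)\in N\oplus F$ is orthogonal to $g(P\oplus F)$ if and only if
$$y-uf\in P^\perp\qquad\text{and}\qquad sf=u^\dagger\bigl(y-\tfrac12uf\bigr).\tag{3.2}$$
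Let $B_x\subset\mathcal U(F,W)|_x$ be the set of $(u,s)$ for which (3.2) has a nonzero solution. We claim that $B_x$ has codimension greater than $d$.

First fix $(y,f)$ with $f\ne0$. The first equation imposes $p$ independent affine conditions on $u$. For each $u$, the solutions $s$ of the second equation form an empty set or an affine subspace of codimension $m-1$. The point $[y:f]$ varies in dimension $\nu+m-1$. Hence this part of $B_x$ has codimension at least
$$p+(m-1)-(\nu+m-1)=p-\nu>d.$$

Now suppose $f=0$ and $y\ne0$, so that $\nu>0$. The second equation reads $u^\dagger y=0$, which imposes $m$ conditions on $u$. The point $[y]$ varies in dimension $\nu-1$. This part of $B_x$ has codimension at least $m-\nu+1>d$, and the claim follows.

The evaluation $A\to\mathcal U(F,W)|_x$ is linear and surjective. Therefore the closed subset of $X\times A$ where transversality fails has dimension less than $\dim A$. Its image in $A$ is a proper subset, and is closed because $X$ is projective. ∎

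### 3.2. Proof of Theorem 1.2

Necessity was noted in §2.1. Conversely, suppose $W:=V\perp M\cong V_0\perp M_0$, and let $N\subset M$ and $P\subset M_0$ be Lagrangians. Then
$$W/\!/N\cong V,\qquad W/\!/P\cong V_0,\qquad\operatorname{rk}P-\operatorname{rk}N=\tfrac12(\operatorname{rk}V-\operatorname{rk}V_0)>d.$$

Take $F=\mathcal O(-a)^{\oplus m}$ with $a$ and $m$ large. By Proposition 3.1 there is $g\in U(F,W)$ such that $N'=N\oplus F$ and $P'=g(P\oplus F)$ form a transverse pair in $W'=W\perp H(F)$. We have $W'/\!/N'\cong V$. Since $g$ is an isometry, also $W'/\!/P'\cong V_0$. By Lemma 2.3, $P'_{N'}$ is an isotropic subbundle of $V$ with reduction $V_0$. ∎

**Remark 3.2.** The same proof works for a quasi-projective scheme over any infinite field of characteristic different from two. One chooses $A$ of finite dimension and uses only that the bad set is not dense.

## 4. Optimality of the bound

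We use Arason's theorem that $W(\mathbb P^d,\mathcal O)=\mathbb Z/2$, detected by the rank [Ar]. For $d\ge4$ we also need a divisibility statement, obtained by an argument of the kind used by Debarre [De].

**Lemma 4.1.** *Let $(X,\theta)$ be a very general polarized abelian variety of dimension $d$ and type $(1,\dots,1,d!)$. For every vector bundle $E$ on $X$, the number $c_d(E)$ is divisible by $(d-1)!$.*

*Proof.* By Mattuck's theorem [BL, Theorem 17.4.1], the rational Hodge classes of degree $2i$ are the multiples of $\theta^i$. For $i<d$ the integral class $\theta^i/i!$ is primitive, so $c_i(E)$ is an integer multiple of it.

Since $\theta^d/d!=d!$, every top degree monomial in $c_1(E),\dots,c_{d-1}(E)$ is divisible by $d!$. Newton's identity then gives
$$d!\operatorname{ch}_d(E)\equiv\pm d\,c_d(E)\pmod{d!}.$$
Finally, $\operatorname{ch}_d(E)=\chi(E)$ is an integer. ∎

Topologically, an $\mathcal O$-valued orthogonal bundle is the complexification of a real bundle, which is unique up to isomorphism. If $\Lambda$ is a Lagrangian, this real bundle is isomorphic to $\Lambda$. Its Euler class is then $\pm c_{\mathrm{top}}(\Lambda)$.

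*Proof of Theorem 1.3.* For $d=2$, take $\operatorname{End}(T_{\mathbb P^2})$ with the determinant as quadratic form. Its Witt class is zero by Arason's theorem. An isotropic plane in a fiber consists of the endomorphisms with image in a given line, or of those which kill a given line. A Lagrangian would thus give a line subbundle of $T_{\mathbb P^2}$. There is none, as the Chern polynomial $1+3z+3z^2$ does not factor over $\mathbb Z$.

For $d\ge4$, take $X$ as in Lemma 4.1, embedded in $\mathbb P^k$ by a line bundle of class $3\theta$. Choose linear forms $x_0,\dots,x_d$ whose common zero scheme on $X$ is one reduced point $o$. Near $o$, one of the $x_i$ is a combination of the others. Hence for $c\gg0$ there are $y_0,\dots,y_d\in H^0(X,\mathcal O(2c-1))$, not all zero at $o$, with $\sum x_iy_i=0$.

Put $E=\mathcal O(1-c)^{\oplus(d+1)}$. Then $(x,y)$ embeds $\mathcal O(-c)$ as an isotropic line subbundle of $H(E)$ over $X$. The reduction $V=H(E)/\!/\mathcal O(-c)$ has rank $2d$ and zero Witt class.

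To compute the Euler number of $V$, let $\mathcal Q\to\mathbb P^k$ be the bundle of isotropic lines in $H(E)$, with tautological line bundle $\mathcal S$. Consider the following classes on $\mathcal Q$:

- $\xi=c_1(\mathcal S^*)$, and the pullback $\zeta$ of the hyperplane class of $\mathbb P^k$;
- the class $\lambda$ of the subvariety of lines contained in $E^*$;
- the Euler class $\varepsilon$ of $\mathcal S^\perp/\mathcal S$.

By the Leray–Hirsch theorem, $\varepsilon=\beta\lambda+R(\xi,\zeta)$ for an integer $\beta$ and an integral form $R$ of degree $d$.

Let $\ell,\ell'$ be $d$-planes from the two rulings of a fiber of $\mathcal Q$. On each, $\mathcal S^\perp/\mathcal S$ has the Lagrangian $T_{\mathbb P^d}(-1)$, whose top Chern number is $1$. The two rulings induce opposite orientations. Therefore
$$\varepsilon\cdot(\ell-\ell')=\pm2,\qquad\lambda\cdot(\ell-\ell')=\pm1,\qquad R(\xi,\zeta)\cdot(\ell-\ell')=0,$$
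and so $\beta=\pm2$.

Under the map $X\to\mathcal Q$ defined by $(x,y)$, the class $\lambda$ pulls back to the class of $o$. The classes $\xi$ and $\zeta$ pull back to integer multiples of $\theta$. Thus the Euler number of $V$ is $\pm2$ modulo $d!$. If $V$ had a Lagrangian, Lemma 4.1 would give $(d-1)!\mid2$, which is false. ∎

## 5. Triples and formations

To compare Lagrangians, we allow them to degenerate to pairs which are not transverse.

**Definition 5.1.** A *triple over $V$* is a datum $\tau=(W,N,P)$, where $W$ is an orthogonal bundle, $P$ is a Lagrangian, and $N$ is an isotropic subbundle equipped with an isometry $W/\!/N\cong V$. It is *transverse* if $(N,P)$ is.

We identify a Lagrangian $\Lambda\subset V$ with the triple $(V,0,\Lambda)$. A formation is a triple over $0$. The orthogonal sum of a triple over $V$ and a formation is again a triple over $V$. For a vector bundle $K$, put
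$$e(K)=(H(K),K,K),\qquad h(K)=(H(K),K,K^\dagger).$$

A *family of triples* is a triple over the pullback of $V$ to $X\times T$, where $T$ is an irreducible affine variety. We use two equivalence relations:

- $\tau\approx\tau'$ if the triples are joined by a finite chain of families;
- $\tau\sim\tau'$ if $\tau\perp e(K)\approx\tau'\perp e(K')$ for some $K$ and $K'$.

Both are compatible with orthogonal sums. If $0\to K'\to K\to K''\to0$ is exact, scaling the extension class gives
$$e(K)\approx e(K')\perp e(K''),\qquad h(K)\approx h(K')\perp h(K'').\tag{5.1}$$

**Lemma 5.2.** *Let $\tau=(W,N,P)$ be a triple over $V$.*

*(a) If $K$ is a subbundle of both $N$ and $P$, then $\tau\sim(W/\!/K,N/K,P/K)$.*

*(b) If $\tau$ is transverse, then $\tau\approx P_N\perp h(N)$.*

*(c) For any Lagrangian $Q\subset W$, we have $\tau\perp(W,P,Q)\sim(W,N,Q)$.*

*Proof.* For an isotropic subbundle $K\subset W$, the subsheaf
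$$\mathcal W=z^{-1}K[z]+K^\perp[z]+zW[z]\ \subset\ W[z,z^{-1}]$$
is an orthogonal bundle on $X\times\mathbb A^1$. Its fiber at $1$ is $W$, and its fiber at $0$ is $(W/\!/K)\perp H(K)$.

For (a), take $\mathcal N=z^{-1}K[z]+N[z]$ and $\mathcal P=z^{-1}K[z]+P[z]$. The fiber at $0$ is $(W/\!/K,N/K,P/K)\perp e(K)$.

For (b), take $K=N$, $\mathcal N=z^{-1}N[z]$ and $\mathcal P=P_N[z]+zP[z]$. Since $P/P_N\cong N^\dagger$, the fiber at $0$ is $P_N\perp h(N)$. In both cases $\mathcal W/\!/\mathcal N=V[z]$, so these are families of triples over $V$.

For (c), the left side is $(W\perp W,N\oplus P,P\oplus Q)$. The connected group $\mathrm{SO}_2(\mathbb C)$ acts on $W\perp W=W\otimes\mathbb C^2$, and one of its elements carries $P\oplus Q$ to $Q\oplus P$. Moving only the third entry gives
$$\tau\perp(W,P,Q)\approx(W,N,Q)\perp(W,P,P).$$
The last summand is equivalent to zero by (a). ∎

**Definition 5.3.** Let $\Phi(X,L)$ be the set of formations modulo $\sim$.

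By Lemma 5.2 this is an abelian group, with $-[W,N,P]=[W,P,N]$. By (5.1), $h$ induces a homomorphism $K_0(X)\to\Phi(X,L)$.

**Remark 5.4.** The Grothendieck–Witt group of formations [S1, §4] is generated by formations, subject to additivity under $\perp$ and the relations in Lemma 5.2 (a) and (c). Hence $\Phi(X,L)$ is its quotient by algebraic equivalence. For smooth $X$ that group is $GW^{-1}(X,L)$; see [S1, §4] and [S2, §6]. Up to sign, its forgetful map to $K_0(X)$ is $[W,N,P]\mapsto[P]-[N]$. We use this identification only in §7.1.

Now fix a Lagrangian $\Lambda_0\subset V$. For a triple $\tau=(W,N,P)$ over $V$, let $N^+\subset N^\perp$ be the preimage of $\Lambda_0$, and set
$$\delta(\tau)=[W,N^+,P]\in\Phi(X,L).$$
This extends the map in Theorem 1.6. It is invariant under $\sim$, and $\delta(\tau\perp\psi)=\delta(\tau)+[\psi]$ for any formation $\psi$.

By Lemma 5.2 (c), every Lagrangian satisfies $\Lambda\sim\Lambda_0\perp(V,\Lambda_0,\Lambda)$. Consequently
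$$\delta(\Lambda)=\delta(\Lambda')\iff\Lambda\sim\Lambda'.\tag{5.2}$$

## 6. Components of isotropic Quot schemes

Throughout this section $V$ has rank $2n\ge2d+2$, and $F_0=\mathcal O(-a_0)$. In §§6.1–6.3 we fix a Lagrangian $\Lambda_0\subset V$.

### 6.1. Flips

Let $\tau=(W,N,P)$ be a triple over $V$. For a bundle $F$ and $g\in U(F,W)$, put
$$\tau_g=\bigl(W\perp H(F),\ N\oplus F,\ g(P\oplus F)\bigr).$$
If $\tau_g$ is transverse, Lemma 2.3 gives a Lagrangian $\Lambda_g\subset V$, which we call a *flip of $\tau$ by $F$*. Since $U(F,W)$ is an affine space, Lemmas 5.2 (b) and 2.3 show that
$$\tau\perp e(F)\approx\Lambda_g\perp h(N\oplus F),\qquad[\Lambda_g]=[P]-[N^\dagger]+[F]-[F^\dagger].\tag{6.1}$$

The elements $g$ with $\tau_g$ transverse form an open subset of $U(F,W)$. If it is nonempty, all flips of $\tau$ by $F$ lie in one connected component of $\mathrm{IQ}^\circ(V)$. We denote this component by $\operatorname{fl}_F(\tau)$.

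**Lemma 6.1.** *Let $(\mathcal W,\mathcal N,\mathcal P)$ be a family of triples $\tau_z$ parameterized by $T$, and let $\mathcal F$ be a bundle on $X\times T$. Suppose that $\mathcal U(\mathcal F,\mathcal W)$ is globally generated, and that $\mathcal N=0$ or $\operatorname{rk}\mathcal F\ge\operatorname{rk}\mathcal N+d$. Then $\operatorname{fl}_{\mathcal F_z}(\tau_z)$ is defined for all $z\in T$ and is independent of $z$.*

*Proof.* Choose a finite-dimensional generating space $A$ of sections of $\mathcal U(\mathcal F,\mathcal W)$. The pairs $(z,g)$ with $(\tau_z)_g$ transverse form an open subset of $T\times A$. Since $\operatorname{rk}\mathcal P-\operatorname{rk}\mathcal N=n>d$, this subset surjects onto $T$ by Proposition 3.1. It is irreducible, and the flips define a morphism from it to $\mathrm{IQ}^\circ(V)$. ∎

### 6.2. Stabilization maps

Call a bundle $F$ *negative* if $F^*(1-a_0)$ is globally generated. By the choice of $a_0$, the bundle $\mathcal U(F,V)$ is then globally generated.

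Two points in one connected component of $\mathrm{IQ}^\circ(V)$ are joined by a chain of irreducible affine curves. So by Lemma 6.1, the assignment $\Lambda\mapsto\operatorname{fl}_F(\Lambda)$ induces a self-map $\sigma_F$ of $\pi_0\,\mathrm{IQ}^\circ(V)$. By (6.1),
$$\delta\circ\sigma_F=\delta-[h(F)].\tag{6.2}$$

Explicitly, the flip of a Lagrangian $\Lambda$ is
$$\Lambda_g=\bigl\{v+uf\ :\ v\in\Lambda,\ f\in F,\ u^\dagger v+\tfrac12u^\dagger uf=sf\bigr\}.$$
If $F$ has rank one, then $s=0$ and transversality means that $u^\dagger|_\Lambda$ is surjective. In this case $\Lambda_g$ is the other Lagrangian containing $\ker(u^\dagger|_\Lambda)$. Thus $\sigma=\sigma_{F_0}$, which justifies Definition 1.4. We put $\eta=-[h(F_0)]$.

The next lemma allows us to use the single map $\sigma$ in place of all the flips we need.

**Lemma 6.2.**

*(a) If $F$ and $G$ are negative, then $\sigma_{F\oplus G}=\sigma_G\sigma_F$.*

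*(b) Let $F$ be a direct sum of line bundles $\mathcal O(-a)$ with $a\ge a_0$. There are a negative bundle $G$ and an integer $t$ such that $\sigma_G\sigma_F=\sigma^t$ and $[F]+[G]=t[F_0]$ in $K_0(X)$.*

*Proof.* (a) Let $g\in U(F,V)$ flip $\Lambda$ to $\Lambda_1$, and let $g'\in U(G,V)$ flip $\Lambda_1$ to $\Lambda_2$. Extend both by the identity to $V\perp H(F)\perp H(G)$. Then $g'g\in U(F\oplus G,V)$. Put
$$P=g'g(\Lambda\oplus F\oplus G)=g'\bigl(g(\Lambda\oplus F)\oplus G\bigr).$$
As $g'$ is the identity on $H(F)$, the pair $(F,P)$ is transverse, and $P_F=g'(\Lambda_1\oplus G)$ in $V\perp H(G)$. The pair $(G,P_F)$ is transverse and yields $\Lambda_2$. Hence $(F\oplus G,P)$ is transverse and also yields $\Lambda_2$.

(b) By (a) we may assume $F=\mathcal O(-a)$. For $a=a_0$, take $G=0$ and $t=1$. For the inductive step, embed $X$ in $\mathbb P^k$ by $\mathcal O(1)$ and consider the Euler sequence
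$$0\to\mathcal O(-a-1)\to\mathcal O(-a)^{\oplus(k+1)}\to G_a\to0,\qquad G_a=T_{\mathbb P^k}(-a-1).$$
On $\mathbb P^k$, the bundle $G_a^*(1-a_0)=\Omega^1(a-a_0+2)$ is globally generated and has vanishing $H^1$. In particular, $G_a$ restricts to a negative bundle on $X$.

Scaling the extension class gives a bundle $\mathcal F$ on $\mathbb P^k\times\mathbb A^1$. By the vanishing of $H^1$, the bundle $\mathcal F^*(1-a_0)$ is globally generated. Restricting to $X\times\mathbb A^1$ and applying Lemma 6.1 and part (a), we obtain
$$\sigma_{G_a}\sigma_{\mathcal O(-a-1)}=\sigma_{\mathcal O(-a)}^{\,k+1}.$$
So if $(G,t)$ works for $\mathcal O(-a)$, then $\bigl(G_a\oplus G^{\oplus(k+1)},(k+1)t\bigr)$ works for $\mathcal O(-a-1)$. ∎

### 6.3. Proof of Theorem 1.6

We first realize a given formation, keeping track of K-theory classes.

**Proposition 6.3.** *Let $\psi=(W,N,P)$ be a formation. For all $t\gg0$ there is a Lagrangian $\Lambda\subset V$ with*
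$$\delta(\Lambda)=[\psi]+t\eta,\qquad[\Lambda]=[\Lambda_0]+[P]-[N]+t\gamma.$$

*Proof.* Choose a surjection $K=\mathcal O(-a)^{\oplus j}\to N$ with $a\ge a_0$, and let $K'$ be its kernel. Replacing $\psi$ by $\psi\perp e(K')$ changes neither $[\psi]$ nor $[P]-[N]$. We may therefore assume $[N]=[K]$.

By Lemma 6.1, the triple $\Lambda_0\perp\psi$ has a flip $\Lambda_1$ by $F=\mathcal O(-a')^{\oplus m}$ for large $a'$ and $m$. Put $F'=K\oplus F$. Then (6.1) gives
$$\delta(\Lambda_1)=[\psi]-[h(F')],\qquad[\Lambda_1]=[\Lambda_0]+[P]-[N]+[F']-[F'^\dagger].$$

By Lemma 6.2 (b), there is a negative bundle $G$ with $[F']+[G]=t_0[F_0]$. By (6.1) and (6.2), a flip of $\Lambda_1$ by $G$ has the required properties for $t=t_0$. Further flips by $F_0$ give all $t\ge t_0$. ∎

*Proof of Theorem 1.6.* The identity $\delta\circ\sigma=\delta+\eta$ is a case of (6.2). It gives the "if" direction of (b). Part (a) follows from Proposition 6.3.

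Now suppose $\delta(\Lambda)=\delta(\Lambda')$, and let $c,c'$ be the components of $\Lambda,\Lambda'$. By (5.2),
$$\Lambda\perp e(K)\approx\Lambda'\perp e(K')$$
for some $K$ and $K'$. The second entries of the triples in this chain join $K$ to $K'$ by families of vector bundles. Hence $e(K)\approx e(K')$, and we may take $K'=K$.

Choose a surjection $\mathcal O(-a)^{\oplus j}\to K$ with $a\ge a_0$, and add $e$ of its kernel to both sides. By (5.1) we may then assume $K=\mathcal O(-a)^{\oplus j}$.

Let $\Lambda_1$ and $\Lambda_1'$ be flips of $\Lambda$ and $\Lambda'$ by $K$. By (6.1),
$$\Lambda_1\perp h(K)\approx\Lambda_1'\perp h(K).$$
This equivalence involves finitely many families. For large $a'$ and $m$, the constant family $F=\mathcal O(-a')^{\oplus m}$ satisfies the hypotheses of Lemma 6.1 for all of them. Therefore
$$\operatorname{fl}_F\bigl(\Lambda_1\perp h(K)\bigr)=\operatorname{fl}_F\bigl(\Lambda_1'\perp h(K)\bigr).$$

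To compute the left side, use a general $g\in U(F,V)$, extended by the identity on $H(K)$. Since $h(K)$ is transverse, the resulting flip is just a flip of $\Lambda_1$ by $F$. The left side is thus $\sigma_F\sigma_Kc$, and likewise the right side is $\sigma_F\sigma_Kc'$. Applying Lemma 6.2 to $K\oplus F$ gives $\sigma^tc=\sigma^tc'$ for some $t$, and hence for all larger $t$. ∎

### 6.4. Proof of Theorem 1.5

Every Lagrangian satisfies $H([\Lambda])=[V]$, and $H(\gamma)=0$. This proves the second assertion.

Suppose $H(\alpha)=[V]$. Then $V$ has zero Witt class, so it has a Lagrangian $\Lambda_0$ by Theorem 1.2. By Lemma 2.1 there is a formation $(W,N,P)$ with $[P]-[N]=\alpha-[\Lambda_0]$. Proposition 6.3 gives a Lagrangian of class $\alpha+t\gamma$ for all $t\gg0$. ∎

## 7. Cellular varieties, odd rank and symplectic bundles

### 7.1. Cellular varieties

Let $L=\mathcal O$, and let $X$ be smooth and paved by affine spaces, for example a flag variety. Zibrowius [Zi, Theorem 2.5] proved that the natural maps
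$$K_0(X)\to K^0(X),\qquad GW^q(X)\to KO^{2q}(X),\qquad W^q(X)\to KO^{2q-1}(X)$$
are isomorphisms. They are compatible with the forgetful and hyperbolic maps.

The conditions in Theorems 1.2 and 1.5 are therefore purely topological for such $X$. Algebraically equivalent classes have the same topological image, so Remark 5.4 gives
$$\Phi(X,\mathcal O)\cong KO^{-2}(X).$$
Since $K^{-1}(X)=0$, Bott's exact sequence then shows that
$$\ker\bigl(\Phi(X,\mathcal O)\to K_0(X)\bigr)\cong KO^{-1}(X)\cong W(X,\mathcal O).\tag{7.1}$$
Thus each K-theory class which occurs carries exactly $|W(X,\mathcal O)|$ components after stabilization.

*Proof of Corollary 1.7.* By Arason's theorem, two orthogonal bundles on $\mathbb P^d$ are Witt equivalent whenever their ranks have the same parity. For (a), apply Theorem 1.2 with $V_0=0$ or $V_0=\mathcal O$. For (b), let $V_0$ be the given bundle and let $V$ be trivial of rank $r+2d+2$. The resulting isotropic subbundle of rank $d+1$ defines the morphism.

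For (c), the kernel in (7.1) has order two. The parity of $\operatorname{rk}P-\dim(N|_x\cap P|_x)$ defines a homomorphism $\Phi(\mathbb P^d,\mathcal O)\to\mathbb Z/2$. It vanishes exactly when the fibers of $N$ and $P$ lie in the same component of the orthogonal Grassmannian. The formation $h(\mathcal O)$ lies in the kernel and has odd parity, so it is the nonzero element of that kernel.

Hence $\delta(\Lambda)=\delta(\Lambda')$ if and only if $[\Lambda]=[\Lambda']$ and the fibers lie in the same component. On $\mathbb P^d$, the rank and Chern classes determine the class in $K_0$. Theorem 1.6 (b) completes the proof. ∎

### 7.2. Odd rank and symplectic bundles

Taking $V_0$ of rank one in Theorem 1.2 settles existence in odd rank.

**Corollary 7.1.** *For $n\ge d+1$, an orthogonal bundle of rank $2n+1$ has an isotropic subbundle of rank $n$ if and only if it is Witt equivalent to an orthogonal line bundle.*

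For symplectic bundles the bound improves.

**Theorem 7.2.** *Let $V$ and $V_0$ be $L$-valued symplectic bundles with $\operatorname{rk}V\ge\operatorname{rk}V_0+2d$. Then $V_0$ is a reduction of $V$ if and only if the two are Witt equivalent.*

*Proof.* Give $H(F)$ its standard alternating form. The group $U(F,W)$ is again parameterized by pairs $(u,s)$, now with $s$ symmetric. For $f\ne0$, the map $s\mapsto sf$ is surjective, so the second equation of (3.2) imposes $m$ conditions instead of $m-1$. Hence Proposition 3.1 holds as soon as $p-\nu\ge d$. Lemma 2.3 and the argument of §3.2 apply without change. ∎

## References

[Ar] J. K. Arason, *Der Wittring projektiver Räume*, Math. Ann. 253 (1980), 205–212.

[BL] C. Birkenhake and H. Lange, *Complex abelian varieties*, 2nd ed., Springer, 2004.

[CCH] D. Cheong, I. Choe and G. H. Hitching, *Isotropic Quot schemes of orthogonal bundles over a curve*, arXiv:2006.09528.

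[De] O. Debarre, *The diagonal property for abelian varieties*, in Curves and abelian varieties, Contemp. Math. 465, Amer. Math. Soc., 2008.

[Kn] M. Knebusch, *Symmetric bilinear forms over algebraic varieties*, Queen's Papers in Pure and Appl. Math. 46 (1977), 103–283.

[Oj] M. Ojanguren, *A splitting theorem for quadratic forms*, Comment. Math. Helv. 57 (1982), 145–157.

[PR] M. Popa and M. Roth, *Stable maps and Quot schemes*, Invent. Math. 152 (2003), 625–663.

[Ra] A. Ranicki, *Algebraic L-theory, I: Foundations*, Proc. London Math. Soc. (3) 27 (1973), 101–125.

[Ro] A. Roy, *Cancellation of quadratic forms over commutative rings*, J. Algebra 10 (1968), 286–298.

[S1] M. Schlichting, *Hermitian K-theory of exact categories*, J. K-Theory 5 (2010), 105–165.

[S2] M. Schlichting, *Hermitian K-theory, derived equivalences and Karoubi's fundamental theorem*, J. Pure Appl. Algebra 221 (2017), 1729–1844.

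[Se] G. Segal, *The topology of spaces of rational functions*, Acta Math. 143 (1979), 39–72.

[Zi] M. Zibrowius, *Witt groups of complex cellular varieties*, Doc. Math. 16 (2011), 465–511.
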